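\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\II}{\mathfrak I}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sJ}{\mathsf J}
\newcommand{\ceff}{c_{\rm eff}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Natural boundary crossing in all ranks]{Natural boundary crossing in all ranks: mock duals of false theta functions and preservation of relations}
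\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We cross the natural boundary $|q|=1$ for false theta functions of every rank. We prove that the modular transformation laws of any such function have a solution on the other side of the boundary, in convergent series with rational coefficients and bounded denominators. These duals are mock modular forms of higher depth. In particular, the $\widehat Z$ invariants of every negative definite plumbed three-manifold have duals for the reversed orientation.

The duals can be chosen linearly and with effective central charge at most $3$, whatever the rank. This constant is optimal. It is forced exactly when the transformation laws involve the false theta function whose dual is the mock modular form of Mathieu moonshine.

Finally, we construct a crossing that is a ring homomorphism, so that it preserves all polynomial and modular relations among false theta functions at once. We also prove that no linear crossing commutes with $q\mapsto q^n$ for any $n\ge2$.
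\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Several of Ramanujan's mock theta functions are given by series that converge on both sides of the unit circle, and on the far side they become false theta functions. Since the work of Lawrence and Zagier \cite{LZ} and of Zwegers \cite{Zwe}, this pairing has been understood through transformation laws. The two functions fail to be modular by the same Mordell integral, and that integral continues analytically through the circle.

Topology requires the pairing in much greater generality. Gukov, Pei, Putrov and Vafa \cite{GPPV} attach $q$-series $\widehat Z_a(Y)$ to a negative definite plumbed three-manifold $Y$. They are built from false theta functions of rank up to the number of vertices of valency at least three. Reversing the orientation should replace $q$ by $q^{-1}$, and the series then diverge. Giving them a meaning is the problem of ``going to the other side'' \cite{CCFGH}, \cite[Question~2]{CCKPS}.

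In \cite{CDGG,ACDGO} it was proposed to define the dual series by \emph{preservation of relations}: they should obey the analytically continued transformation laws. Numerical solutions in rank one were found to be integral up to a common factor, and their effective central charges $\ceff$ \cite{GJ} were computed in \cite{ACDGO2}. Costin, Dunne and Saraeb \cite{CDS} proved that in orders $3,5,7,11$ the continued laws, with minimal growth, single out the known mock theta vectors. For unary false theta functions in general, duals are provided by the mock modular forms of \cite{DMZ,LS}. This is explained by Jagadale \cite{Jag}, who writes them with denominator $\eta^3$ and asks for an extension to plumbed manifolds. In higher rank, transformation laws are known on the false side \cite{BN,BKMN,Mur2}, and non-holomorphic companions are known in rank two \cite{BKM}. We know of no general construction of holomorphic duals beyond rank one.

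Our first main result is that the boundary can be crossed in every rank. There is a linear map, defined on all false theta functions, which preserves the modular transformation laws and produces series with rational coefficients and bounded denominators. A single factor $\eta^3$ clears all their poles, so that $\ceff\le3$ independently of the rank and the level. We determine exactly when the value $3$ is unavoidable.

Our second main result concerns relations between different false theta functions. These functions form a ring, and we prove that there is a crossing which is a ring homomorphism. This establishes preservation of relations for all polynomial and modular relations together. The principle also has a limit: no linear crossing respects the substitution $q\mapsto q^n$.

The proofs have an explicit part and a structural part. In the explicit part we solve the continued laws by quotients of indefinite theta series. Here we use the two-variable completions of Bringmann and Nazaroglu \cite{BN}, the criterion of Vign\'eras \cite{Vig}, and the generalized error functions and cubical cones of \cite{ABMP,Naz,FK}. We also use the known device of enlarging a lattice and dividing by theta functions (see \cite{Alex}), and that of removing a shadow by a symmetry \cite{Zwe}. We choose the additional walls of the cone to be mutually orthogonal mirrors. They then contribute no shadow at any depth, and the two sides of the boundary obey the same differential equation.

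The explicit solutions may have large poles, and they need not respect coincidences between $q$-series. In the structural part we correct both defects. We use uniqueness of transseries, as in \cite{CDS}, to make the transformation laws intrinsic, and Serre duality, as in \cite{Bor}, to control the poles. For multiplicativity we prove that a canonical quotient of the ring of false theta functions is a polynomial ring.

\subsection{Examples of false theta functions and their transformation laws}\label{S:ex}

Put $e(x)=e^{2\pi ix}$, $q=e(\tau)$ and $u=q^{-1}$. The simplest false theta function is
\begin{equation}\label{eq:psi}
\psi=\sum_{j\ge0}(-1)^jq^{(2j+1)^2/8}.
\end{equation}
It satisfies
\begin{equation}\label{eq:psilaw}
\psi(-1/\tau)=e(-\tfrac38)\sqrt\tau\,\Bigl(\psi(\tau)-\frac12\int_0^\infty\frac{\eta(it)^3}{\sqrt{t+i\tau}}\,dt\Bigr),
\end{equation}
where the integral is continued from $\Im\tau<0$ through $\tau>0$. For $\Im\tau<0$ the same equation is solved by
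\begin{equation}\label{eq:mathieu}
\psi^\vee=\tfrac1{12}\,u^{-1/8}\bigl(1-45u-231u^2-\cdots\bigr),
\end{equation}
which is $-\frac1{24}$ times the mock modular form of Mathieu moonshine \cite{EOT}.

A plumbing graph with two trivalent vertices leads to sums of the form
\[
\sum_{x\in\mu+\Z^2}\sgn(x_1)\sgn(x_2)\,q^{Q(x)},
\]
with $Q$ a positive definite form, in general not diagonal. Their transformation law has three layers: sums of the same kind, unary false theta functions multiplied by Mordell integrals, and a double Mordell integral. A dual must solve all the layers together, and the choice made in one layer enters the equation for the next.

\subsection{Organization of the paper}
Section~\ref{S:frame} defines false theta functions and crossings, and states the structural result on which the proofs rest, Proposition~\ref{P:system}. The main theorems are stated in Section~\ref{S:main} and proved in Section~\ref{S:proofs}. Section~\ref{S:theta} proves Proposition~\ref{P:system} and does not use Sections~\ref{S:main} and~\ref{S:proofs}.

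\section{Notation and Framework}\label{S:frame}

We write $\HH^\pm=\{\pm\Im\tau>0\}$, $y=|\Im\tau|$ and $\C'=\C\setminus(-\infty,0]$. Powers of $\tau$ are principal, $q^a=e(a\tau)$, and $\sgn(0)=0$. False theta functions live on $\HH^+$ and their duals on $\HH^-$. The opposite convention of \cite{CDS} is obtained by $\tau\mapsto-\tau$.

Let $\mathcal Q^\pm$ be the ring of series $\sum a_nq^{\pm n}$ convergent on $\HH^\pm$, with $n\in\frac1N\Z$ for some $N$ and $n$ bounded below. Such a series has \emph{pole order at most $\kappa$} if $a_n=0$ for $n<-\kappa$. It is \emph{arithmetic} if the $a_n$ are rational with bounded denominators. Its effective central charge is
\[
\ceff=\frac3{2\pi^2}\limsup_{n\to\infty}\frac{(\log^+|a_n|)^2}{n}.
\]

For a symmetric bilinear form we put $Q(x)=\frac12(x,x)$. If $L$ is an even positive definite lattice of rank $r$, with dual $L'$, the Weil matrices are
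\[
\sT_L=\diag\bigl(e(Q(\mu))\bigr),\qquad
\sS_L=\frac{e(-r/8)}{\sqrt{|L'/L|}}\bigl(e(-(\mu,\nu))\bigr),\qquad \mu,\nu\in L'/L .
\]
They generate a finite unitary group.

\subsection{False theta functions}

\begin{defn}
Let $V$ be a positive definite rational quadratic space, $L\subset V$ a lattice of full rank, and $\mu\in V$. Let $\varphi$ be a rational polynomial on $V$, and let $(c_i)_{i\in C}$ be linearly independent vectors of $V$. The series
\begin{equation}\label{eq:false}
\sum_{x\in\mu+L}\varphi(x)\prod_{i\in C}\sgn(c_i,x)\;q^{Q(x)}
\end{equation}
is a \emph{false theta function} of rank $\dim V$ and weight $\frac12\dim V+\deg\varphi$. We allow $C=\emptyset$ and $V=0$.
\end{defn}

Let $\F_\Q$ and $\F$ be the rational and complex spans of these series inside $\mathcal Q^+$. They are rings, and $\F=\F_\Q\otimes\C$. Let $\W_k\subset\F$ be the span of the series of weight at most $k$, so $\W_0=\C$. A subspace of $\F$ is \emph{rational} if it is spanned by elements of $\F_\Q$. We write $\F[q^\Q]$ for the ring obtained by adjoining all rational powers of $q$.

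\begin{lemma}\label{L:poly}
For every rational polyhedron $\Pi$, the sum $\sum_{x\in(\mu+L)\cap\Pi}\varphi(x)q^{Q(x)}$ lies in $\F_\Q[q^\Q]$.
\end{lemma}

\begin{proof}
By the Brianchon--Gram formula and triangulation we may assume that $\Pi$ is given by inequalities $(c_i,x)\ge a_i$ with independent $c_i$. On $\mu+L$, the indicator of $(c_i,x)\ge a_i$ differs from $\frac12(1+\sgn(c_i,x))$ by a finite rational combination of indicators of affine hyperplanes. On such a hyperplane, $Q(x)$ is a rational constant plus the value of $Q$ at the projection of $x$ to $c_i^\perp$. Induct on $\dim V$.
\end{proof}

\subsection{Transseries and their uniqueness}

Let $\OO$ be the ring of holomorphic functions on $\C'$ that are $O(|\tau|^N+|\tau|^{-N})$, for some $N$, on each sector $|\arg\tau|\le\pi-\epsilon$.

\begin{prop}\label{P:trans}
{\rm(a)} Let $\Omega_1,\dots,\Omega_m\in\OO$ be linearly independent over $\C$. If $\sum\Omega_if_i=0$ on $\HH^\pm$ with $f_i\in\mathcal Q^\pm$, then all $f_i$ vanish.

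{\rm(b)} The functions $e(-a/\tau)$, $a\in\Q$, are linearly independent over the ring $\OO\cdot\mathcal Q^+$.
\end{prop}

\begin{proof}
Suppose that $\omega$ is holomorphic and of polynomial growth for $|\arg\tau|\le\frac{3\pi}4$, $|\tau|\ge1$, and exponentially small along one imaginary half-axis. In the variable $\tau^{2/3}$ it has polynomial growth in a half-plane and decays faster than every exponential on an interior ray. So $\omega=0$ by the Phragm\'en--Lindel\"of principle.

Write a relation of either kind as $\sum_n\omega_n(\tau)q^{\pm n}=0$. The first nonzero $\omega_n$ would be exponentially small, so all $\omega_n$ vanish. This proves (a). It reduces (b) to a relation $\sum_ae(-a/\tau)\Omega_a(\tau)=0$ with $\Omega_a\in\OO$. Replace $\tau$ by $1/\tau$, which preserves $\OO$, and repeat the argument.
\end{proof}

\subsection{Mordell systems}

Consider a finite index set whose elements $a$ carry weights $k_a$. We call a matrix \emph{unipotent} if it differs from the identity only in positions $(a,b)$ with $k_b<k_a$.

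\begin{defn}\label{D:system}
A \emph{Mordell system} is a column $\Theta=(\Theta_a)$, with $\Theta_a\in\W_{k_a}\cap\F_\Q$, together with matrices $\sT,\sJ(\tau),\Omega(\tau),\Phi(\tau),P(\tau)$ having the following properties.
\begin{enumerate}
\item[(a)] The index set is a disjoint union of groups $L'/L$. On each of them the weight is a constant $k\in\frac12\operatorname{rk}L+\Z_{\ge0}$. The matrices $\sT$ and $\sJ(\tau)$ are block diagonal, with blocks $\sT_L$ and $\tau^k\sS_L$. On a block of weight $\frac12$, the entries $\Theta_\mu$ are the series \eqref{eq:false} for $L$, with $\varphi=1$ and a fixed family $(c_i)$.
\item[(b)] $\Omega$ has entries in $\OO$, the matrix $\sJ^{-1}\Omega$ is unipotent, and on $\HH^+$
\begin{equation}\label{eq:law}
\Theta(\tau+1)=\sT\,\Theta(\tau),\qquad \Theta(-1/\tau)=\Omega(\tau)\Theta(\tau).
\end{equation}
\item[(c)] $\Phi$ is unipotent, its entries are arithmetic elements of $\mathcal Q^-$, and on $\HH^-$
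\[
\Phi(\tau+1)\sT=\sT\,\Phi(\tau),\qquad \Phi(-1/\tau)\sJ(\tau)=\Omega(\tau)\Phi(\tau).
\]
\item[(d)] $P$ is unipotent and real analytic on $\HH^-$, it is $O(1+y^{-N})$ for some $N$, and
\[
P(\tau+1)\sT=\sT P(\tau),\qquad P(-1/\tau)\Omega(\tau)=\sJ(\tau)P(\tau).
\]
The entries of $(\partial_{\bar\tau}P)P^{-1}$ are finite sums of powers of $y$, each multiplied by a constant or by a unary theta series in $\bar\tau$.
\end{enumerate}
We write $M_\Theta\subset\F$ for the span of the entries of $\Theta$.
\end{defn}

\begin{prop}\label{P:system}
Every false theta function of weight $k$ is a rational linear combination of the entries of weight at most $k$ of some Mordell system.
\end{prop}

This proposition is proved in \S\ref{S:theta}. The entries of $\Omega$ are built from iterated Mordell integrals. Direct sums of Mordell systems are Mordell systems, so $\F$ is the union of an increasing sequence of spaces $M_\Theta$.

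\subsection{Crossings}\label{S:cross}

By Proposition~\ref{P:system}, every $f\in\F$ has a transformation law
\begin{equation}\label{eq:rel}
f(-1/\tau)=\sum_i\Omega_i(\tau)f_i(\tau),\qquad \Omega_i\in\OO,\quad f_i\in\F .
\end{equation}
For $t\in\C'$ put $S_tf=\sum_i\Omega_i(t)f_i$. By Proposition~\ref{P:trans}(a), this depends only on the $q$-series $f$. Hence $S_t$ is linear and multiplicative. For a row vector $v$ we have $S_t(v\Theta)=v\,\Omega(t)\Theta$, so $S_t$ is an automorphism of $\F$ preserving each $M_\Theta$. The same holds for $Tf(\tau)=f(\tau+1)$. We call a subspace of $\F$ \emph{closed} if it is stable under $T$ and all $S_t$. The spaces $M_\Theta$ and $\W_k$ are closed.

\begin{defn}
A \emph{solution} on a closed subspace $M$ is a linear map $X:M\to\mathcal Q^-$ such that, for $f\in M$ and $\tau\in\HH^-$,
\[
X(f)(\tau+1)=X(Tf)(\tau),\qquad X(f)(-1/\tau)=X(S_\tau f)(\tau).
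\]
It is a \emph{crossing} if $1\in M$ and $X(1)=1$. It has pole order at most $\kappa$ if all its values do. If $M$ is rational, $X$ is \emph{arithmetic} if its values on $M\cap\F_\Q$ are.
\end{defn}

Thus a crossing preserves every linear relation and every relation \eqref{eq:rel} within $M$, with the same analytic coefficients $\Omega_i$. By Proposition~\ref{P:trans}(a), the kernel of a solution is closed. By \eqref{eq:rel} and Proposition~\ref{P:trans}(b), the powers $q^a$ are linearly independent over $\F$. We may therefore set
\[
X\Bigl(\sum_aq^af_a\Bigr)=\sum_au^{-a}X(f_a).
\]

If $X$ is a solution on $M_\Theta$, the column $\mathbf X=(X(\Theta_a))$ satisfies \eqref{eq:law} on $\HH^-$. By (d), the completion $P\mathbf X$ transforms as a vector-valued modular form, and the $\bar\tau$-derivative of each component is expressed through components of lower weight. In this sense the values of $X$ are \emph{mock modular forms of higher depth}. Mixed weights and quasimodular terms are allowed, as they must be in the presence of the polynomials $\varphi$.

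\section{Statement of Main Results}\label{S:main}

\subsection{Existence and growth}

\begin{thm}[Crossing in all ranks]\label{T:exist}
There is an arithmetic crossing $X$ on $\F$ with pole order at most $\frac18$. For every $f\in\F[q^\Q]$, the coefficient of $u^n$ in $X(f)$ is $O(n^Ne^{\pi\sqrt{2n}})$ for some $N$. In particular,
\[
\ceff(X(f))\le3 .
\]
\end{thm}

The proof is given in \S\ref{S:pf-exist}.

For a finite-dimensional closed subspace $M$ containing $1$, let $\kappa(M)$ be the least $\kappa\ge0$ for which $M$ has a crossing of pole order at most $\kappa$. This is a rational number, and $\kappa(M)\le\frac18$ by Theorem~\ref{T:exist}.

\begin{thm}[The extremal case]\label{T:sharp}
We have $\kappa(M)=\frac18$ if and only if $M$ contains the function $\psi$ of \eqref{eq:psi}. In that case every crossing on $M$ has $\ceff(X(\psi))\ge3$, and every crossing of pole order at most $\frac18$ sends $\psi$ to the Mathieu moonshine form \eqref{eq:mathieu}.
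\end{thm}

The proof is given in \S\ref{S:pf-sharp}.

\subsection{Preservation of relations}

\begin{thm}[Multiplicative crossing]\label{T:ring}
There is a largest closed subspace $\II\subset\F$ not containing $1$. It is a rational ideal containing the ordinary theta series of positive rank, and $\F/\II$ is a polynomial ring.

There is an arithmetic crossing $X$ on $\F$ which is a ring homomorphism. Its kernel is $\II$, and its pole order on $\W_k$ is at most $k/4$.
\end{thm}

Consequently, every polynomial identity between false theta functions and powers of $q$ holds for their duals under this crossing. The proof is given in \S\ref{S:pf-ring}.

The ring $\F$ is also stable under $\tau\mapsto a\tau$ for every positive rational $a$. The resulting relations cannot all be preserved.

\begin{thm}[Failure for rescalings]\label{T:nogo}
Let $n\ge2$ be an integer. No crossing on $\F$ commutes with $f(\tau)\mapsto f(n\tau)$.
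\end{thm}

The proof is given in \S\ref{S:pf-nogo}. Neither multiplicativity nor a uniform pole bound is assumed here.

\subsection{Roots of unity and orientation reversal}

Let $X$ be a crossing on a closed space with basis $1,f_1,\dots,f_m$, where the $f_i$ have no constant term, and let $f$ belong to this space. Let $x>0$ be rational, and choose $\gamma\in SL(2,\Z)$ with nonnegative entries and $\gamma\infty=x$. By Euler--Maclaurin summation there is an expansion $f(x+it)\sim\sum_{j\ge j_0}a_jt^{j/2}$ as $t\to0^+$.

\begin{thm}\label{T:roots}
There are unique $\Omega_0,\dots,\Omega_m\in\OO$ with $f(\gamma\tau)=\Omega_0(\tau)+\sum_{i\ge1}\Omega_i(\tau)f_i(\tau)$ on $\HH^+$. Define the perturbative part $X(f)_x$ of the dual by
\[
X(f)_x(\gamma\tau)=X(f)(\gamma\tau)-\sum_{i\ge1}\Omega_i(\tau)X(f_i)(\tau),\qquad \tau\in\HH^- .
\]
Then $X(f)_x(x-it)\sim\sum_{j\ge j_0}a_j(e^{\pi i}t)^{j/2}$ as $t\to0^+$.
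\end{thm}

So, once the modular terms are subtracted, a crossing acts on the asymptotic series at every root of unity by $t\mapsto-t$. The statement extends to $\F[q^\Q]$ by linearity.

Each individual series has a dual that involves no choices. For $f=\sum q^af_a\in\F_\Q[q^\Q]$, let $M(f)$ be the smallest rational closed subspace containing $1$ and all $f_a$. As $X$ runs over the crossings on $M(f)$ of pole order at most $\kappa(M(f))$, the values $X(f)$ form a finite-dimensional affine space. We define the \emph{normalized dual} $f^\vee$ to be its reduced element. This is the element whose coefficient vanishes at the leading exponent of every nonzero difference of two elements.

\begin{corollary}\label{C:zhat}
Let $Y$ be plumbed along a negative definite tree, and let $a$ be a $\mathrm{Spin}^c$ structure. Define $\widehat Z_a(-Y;u)=\widehat Z_a(Y)^\vee$. Then the following hold.
\begin{enumerate}
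\item $\widehat Z_a(-Y;u)$ depends only on the series $\widehat Z_a(Y)$, and not on its presentation by a graph.
\item It converges for $0<|u|<1$, has rational coefficients with bounded denominators, and has $\ceff\le3$.
\item It is a finite sum of powers of $u$ times mock modular forms of higher depth, which obey the continued transformation laws of $\widehat Z_a(Y)$.
\item At every root of unity, its perturbative part has the asymptotic series of $\widehat Z_a(Y)$ with $t$ replaced by $-t$.
\end{enumerate}
\end{corollary}

Theorem~\ref{T:roots} and Corollary~\ref{C:zhat} are proved in \S\ref{S:pf-roots}.

\begin{remark}
Murakami \cite{Mur1} proved that the Witten--Reshetikhin--Turaev invariant of $Y$ at $\zeta=e(1/k)$ is the radial limit of an explicit combination of the $\widehat Z_a(Y)$. This number is also the invariant of $-Y$ at $\zeta^{-1}$. By (4), it is the limit as $u\to\zeta^{-1}$ of the same combination of perturbative parts of the $\widehat Z_a(-Y;u)$.
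\end{remark}

\begin{remark}
For $p=5,7,11$, let $f$ be a component of the false theta vector of order $p$ in \cite{CDS}. The exponents of the components are distinct modulo $\Z$, and the mixing matrix has no zero entry. Hence $M(f)$ is spanned by $1$ and all the components, and its crossings are the solutions of the functional equation studied there. By the uniqueness theorem of \cite{CDS}, the normalized duals are Ramanujan's vectors of orders $5$ and $7$ and Zagier's vector of order $11$, as normalized in that paper.
\end{remark}

\begin{remark}
We do not claim that $f\mapsto f^\vee$ is linear, or that one crossing satisfies both Theorem~\ref{T:exist} and Theorem~\ref{T:ring}. Nor do we identify $\widehat Z_a(-Y)$ with the physical half-index, which has no general mathematical definition. Regularized surgery formulas can give different series already in rank one \cite{HJNP}.
\end{remark}

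\section{Proofs}\label{S:proofs}

\subsection{The extension lemma}

\begin{lemma}\label{L:ext}
Let $M'\subset M$ be finite-dimensional closed subspaces with $1\in M'$, and let $\kappa\ge\frac18$. Every solution on $M'$ of pole order at most $\kappa$ extends to a solution on $M$ of pole order at most $\kappa$. The solutions on $M$ of pole order at most $\kappa$ form a finite-dimensional space.
\end{lemma}

\begin{proof}
Choose a Mordell system with $M\subset M_\Theta$, and let $m$ be its size. The maps
\[
(\tau,\mathbf X)\mapsto(\tau+1,\sT\mathbf X),\qquad (\tau,\mathbf X)\mapsto(-1/\tau,\sJ(\tau)\mathbf X)
\]
generate a group $\Gamma$ of automorphisms of the bundle $\HH^-\times\C^m$. An element covering the identity of $\HH^-$ acts on each block by a fourth root of unity times a word in $\sS_L,\sT_L$. So $\Gamma$ is an extension of $PSL(2,\Z)$ by a finite group $\Gamma_0$. By Definition~\ref{D:system}(d), replacing $\sJ$ by $\Omega$ gives a holomorphic action of the same group, conjugate to the first by $P$. We use this second action. Under it, $\Gamma_0$ acts by matrices that stay bounded as $y\to\infty$.

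Let $N$ be a quotient of two closed subspaces of $M_\Theta$. The embedding $M_\Theta^*\subset\C^m$ exhibits $N^*$ as a subquotient stable under $\sT$ and all $\Omega(t)$. Hence $\Gamma$ acts on $\HH^-\times N^*$. On the sphere $PSL(2,\Z)\backslash\HH^-\cup\{\infty\}$, let $\mathcal V(N)$ be the coherent sheaf of invariant holomorphic sections that are $O(e^{2\pi\kappa y})$ at the cusp. The global sections of $\mathcal V(M)$ are the solutions on $M$ of pole order at most $\kappa$. This proves the last assertion.

The functor $\mathcal V$ is exact. At an interior point, one lifts a section arbitrarily and averages over the finite stabilizer. At the cusp, one lifts it using a $T$-stable complement and averages over $\Gamma_0$; both steps preserve the growth condition. It therefore suffices to show that $H^1(\mathcal V(M/M'))=0$.

Let $M_k$ be the sum of $M'$ and the intersection of $M$ with the span of the entries of weight at most $k$. Since $1\in M'$, we have $M_0=M'$. By exactness we need only treat $N=M_k/M_{k-1/2}$ with $k\ge\frac12$. This is a subquotient of the blocks of weight $k$. So $\mathcal V(N)$ is a sheaf of modular forms of weight $k$ with a unitary multiplier of finite order.

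By Serre duality, $H^1(\mathcal V(N))$ is dual to the space of holomorphic maps $G:\HH^-\to N$ such that
\begin{equation}\label{eq:dual}
G\,d\tau\ \text{is invariant under the dual action},\qquad G=o(e^{-2\pi\kappa y})\ \text{at the cusp}.
\end{equation}
Then $G_0=G/\eta(-\tau)^3$ has weight $l=\frac12-k\le0$ and tends to zero at the cusp. The function $y^{l/2}\|G_0\|$ is invariant and subharmonic, and tends to zero at the cusp. By the maximum principle $G=0$.
\end{proof}

\subsection{Rationality}

We use McGraw's theorem \cite[Theorem~5.6]{McG}: for an even lattice of any signature and any $k\in\frac12\Z$, the holomorphic modular forms of weight $k$ for the Weil representation have a basis with integer Fourier coefficients. Dividing by powers of $\eta^{24}$ shows that the weakly holomorphic forms are spanned by forms with integer coefficients.

\begin{lemma}\label{L:rat}
{\rm(a)} If $M$ is a finite-dimensional rational closed subspace containing $1$, the solutions on $M$ are spanned by arithmetic ones.

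{\rm(b)} Let $M'\subset M$ be rational closed subspaces of any dimension, with $1\in M'$, and let $\kappa\ge\frac18$. Every arithmetic solution on $M'$ of pole order at most $\kappa$ extends to an arithmetic solution on $M$ of pole order at most $\kappa$.
\end{lemma}

\begin{proof}
(a) Choose a Mordell system with $M\subset M_\Theta$. By Definition~\ref{D:system}(c), a column $\mathbf X$ over $\mathcal Q^-$ satisfies \eqref{eq:law} exactly when $g=\Phi^{-1}\mathbf X$ satisfies
\[
g(\tau+1)=\sT g(\tau),\qquad g(-1/\tau)=\sJ(\tau)g(\tau).
\]
Replacing $\tau$ by $-1/\tau$, we can write the second equation on a block as $g(-1/\tau)=(-\tau)^k\,\overline{\sS}_L\,g(\tau)$. So the equations say that $g(-\tau)$ is a weakly holomorphic modular form for the Weil representation of $L(-1)$. By McGraw's theorem, and since $\Phi$ is arithmetic, the columns $\mathbf X$ are spanned by arithmetic ones.

Such a column comes from a solution on $M_\Theta$ exactly when $v\mathbf X=0$ for all rational rows $v$ with $v\Theta=0$. These are rational linear conditions on the Fourier coefficients. Hence (a) holds for $M_\Theta$. By Lemma~\ref{L:ext}, restriction of solutions from $M_\Theta$ to $M$ is surjective, so (a) holds for $M$.

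(b) First let $M$ be finite-dimensional. Agreement with the given solution on $M'$, and the pole bound, are inhomogeneous linear equations with rational coefficients in the Fourier coefficients. They have a complex solution by Lemma~\ref{L:ext}. Write it as a combination of arithmetic solutions, and apply to its coordinates a $\Q$-linear map $\C\to\Q$ fixing $1$. The result is an arithmetic extension.

In general, $M$ is an increasing union of finite-dimensional rational closed subspaces $M^{(j)}$ containing $1$. Once $X$ is defined on $M'+M^{(j-1)}$, restrict it to the intersection of this space with $M^{(j)}$ and extend it to $M^{(j)}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:exist}}\label{S:pf-exist}

Apply Lemma~\ref{L:rat}(b) with $M'=\C$, $M=\F$ and $\kappa=\frac18$. This gives the crossing.

To bound the coefficients, let $\mathbf X$ be the column of any solution on $M_\Theta$ of pole order at most $\frac18$. On a block of weight $k$, the function $y^{k/2}\|P\mathbf X\|$ is invariant under $PSL(2,\Z)$. On the standard fundamental domain it is $O(y^{k/2}e^{\pi y/4})$. A point of height $y\le1$ is equivalent to a point of that domain of height at most $1/y$. Since $P$ is unipotent, $P^{-1}$ is bounded by a power of $1/y$ for $y\le1$. Hence
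\[
\|\mathbf X(\tau)\|=O\bigl(y^{-N}e^{\pi/(4y)}\bigr),\qquad y\le1,
\]
for some $N$. Cauchy's estimate at $y=(8n)^{-1/2}$ gives the stated bound. Multiplication by powers of $u$ preserves it. \qed

\subsection{Proof of Theorem \ref{T:sharp}}\label{S:pf-sharp}

We first record a standard obstruction. For $a\in\Z/2m\Z$ put
\[
\Psi_m^{(a)}=\sum_{l\equiv a\ (2m)}\sgn(l)\,q^{l^2/4m},\qquad
\theta_a=\sum_{l\equiv a\ (2m)}l\,q^{l^2/4m}.
\]

\begin{lemma}\label{L:stokes}
Let $m\ge2$. No crossing on the span of $1$ and the $\Psi_m^{(a)}$ has pole order less than $\frac1{4m}$.
\end{lemma}

\begin{proof}
These functions are the entries of the system of \S\ref{S:theta} for $L=\sqrt{2m}\,\Z$, $|C|=1$ and $d=0$. Let $\widehat X_a$ be the components of weight $\frac12$ of $P\mathbf X$. By \eqref{eq:A},
\[
\partial_{\bar\tau}\widehat X_a=c\,y^{-1/2}\theta_a(\bar\tau)
\]
with a constant $c\ne0$. The form $\sum_a\widehat X_a(\tau)\overline{\theta_a(\bar\tau)}\,d\tau$ is invariant. If the pole order were less than $\frac1{4m}$, it would tend to zero at the cusp. By Stokes' theorem, $y^{-1/2}\sum_a|\theta_a(\bar\tau)|^2$ would then have integral zero over the fundamental domain. This is impossible, since $\theta_1\ne0$.
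\end{proof}

Suppose that $\psi=\Psi_2^{(1)}$ lies in $M$. By the lemma, every $X(\psi)$ has a pole of order at least $\frac18$, so $\kappa(M)=\frac18$. By \eqref{eq:psilaw}, $|X(\psi)(-iy)|\gg e^{\pi/(4y)}$ as $y\to0$, which forces $\ceff\ge3$.

The function $X(\psi)(-\tau)$ is a mock modular form of weight $\frac12$ with the multiplier of $\eta^{-3}$, and its shadow is a nonzero multiple of $\eta^3$. The Mathieu form has the same properties and has pole order $\frac18$ \cite{DMZ}. Suppose that $X$ has pole order at most $\frac18$. Subtract the multiple of the Mathieu form that cancels the shadow, and multiply by $\eta^3$. The result is a holomorphic modular form of weight $2$ and level one, so it vanishes. The constant in \eqref{eq:mathieu} is computed in Remark~\ref{R:mathieu}.

Conversely, suppose that $\kappa(M)=\frac18$. Run the proof of Lemma~\ref{L:ext} with $M'=\C$ and $\kappa$ slightly smaller than $\frac18$. The solution $1\mapsto1$ does not extend, so there is a nonzero $G$ satisfying \eqref{eq:dual} for some $k$. The exponents are discrete, so $G_0$ is bounded at the cusp if $\kappa$ is close enough to $\frac18$. For $k>\frac12$ the maximum principle still gives $G=0$. Hence $k=\frac12$, and $G_0$ is a constant $f\ne0$ in $M_{1/2}/\C$. Invariance of $\eta(-\tau)^3f\,d\tau$ means that
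\[
Tf=e(\tfrac18)f,\qquad S_tf=e(-\tfrac38)\,t^{1/2}f\qquad\text{modulo constants}.
\]

The Weil matrices generate a finite group. We can therefore write $f=v\Theta$ modulo constants, where $v$ is supported on the blocks of weight $\frac12$, and on each of them
\[
v\,\sT_L=e(\tfrac18)v,\qquad v\,\sS_L=e(-\tfrac38)v .
\]
Now $\sS_L^2$ is $e(-\frac14)$ times the permutation $\mu\mapsto-\mu$. So $v$ is odd, and the blocks of ordinary theta series contribute nothing to $v\Theta$. On any other block, $\sum_av_a\theta_a$ is a holomorphic form with the weight and multiplier of $\eta^3$. It is therefore a multiple of $\eta^3=\sum_{j\ge0}(-1)^j(2j+1)q^{(2j+1)^2/8}$. Dividing the coefficient of $q^{l^2/4m}$ by $|l|$ shows that $\sum_av_a\Psi_m^{(a)}$ is a multiple of $\psi$. Thus $f$ is a nonzero multiple of $\psi$ modulo constants, and $\psi\in M$. \qed

\subsection{Proof of Theorem \ref{T:ring}}\label{S:pf-ring}

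\subsubsection{A grading}
Consider the automorphism $g=S_4S_1^{-1}$ of $\F$. On a Mordell system it acts through $\Omega(1)^{-1}\Omega(4)$. This matrix is triangular with respect to weight, and its diagonal block in weight $k$ is the scalar $4^k$. So $g$ is diagonalizable. Writing $\F_k$ for the eigenspace of $4^k$, we obtain a grading of the ring $\F$ with
\[
\W_k=\bigoplus_{j\le k}\F_j,\qquad \F_0=\C .
\]

Every closed subspace is stable under $g$, hence graded. It therefore omits $1$ exactly when it lies in $\F_+=\bigoplus_{k>0}\F_k$. The sum $\II$ of all such subspaces is the largest one. It is an ideal, because $\F\cdot\II$ is closed and lies in $\F_+$. For $C=\emptyset$ and $V\ne0$, the system constructed in \S\ref{S:theta} has only positive weights. So the ordinary theta series lie in $\II$.

\subsubsection{The ideal is rational}
Let $M$ be a finite-dimensional rational closed subspace containing $1$. The projection $\C\oplus(\II\cap M)\to\C$ is a crossing. By Lemma~\ref{L:ext} it extends to a crossing $X$ on $M$.

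Let $\alpha\in\operatorname{Aut}(\C)$ act on Fourier coefficients. By Lemma~\ref{L:rat}(a), $\alpha X\alpha^{-1}$ is again a crossing. Its kernel is closed, omits $1$, and contains $\alpha(\II\cap M)$. Hence $\alpha(\II\cap M)\subset\II\cap M$ for every $\alpha$, and $\II$ is rational.

\subsubsection{The quotient is a polynomial ring}
Put $\A=\F/\II$. By maximality of $\II$, every nonzero subspace of $\A$ stable under $T$ and all $S_t$ contains $1$. Let $\mathcal B\subset\A$ be the subalgebra generated by the image of some $M_\Theta$. It is graded and finitely generated, and $T$ and the $S_t$ restrict to automorphisms of it. So the only ideals of $\mathcal B$ stable under all automorphisms are $0$ and $\mathcal B$.

Applying this to the nilradical shows that $\mathcal B$ is reduced. The ideal of its singular locus is then nonzero, so it equals $\mathcal B$. Thus $\mathcal B$ is regular. Elements of the maximal ideal $\mathcal B_+$ that are linearly independent modulo $\mathcal B_+^2$ belong to a regular system of parameters, and so they are algebraically independent.

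Now choose homogeneous elements of $\A_+$ whose classes form a basis of $\A_+/\A_+^2$. They generate $\A$. Any finitely many of them lie in one such $\mathcal B$ and are independent modulo $\mathcal B_+^2$. Hence $\A$ is the polynomial ring on these elements.

\subsubsection{Construction of the crossing}
Let $\overline\W_k$ be the image of $\W_k$ in $\A$, and let $\A^{(k)}$ be the subalgebra it generates. Both are rational. Put $N_k=\overline\W_k\cap\A^{(k-1/2)}$. By the previous step, $\A^{(k)}$ is the polynomial ring over $\A^{(k-1/2)}$ on any basis of a complement of $N_k$ in $\overline\W_k$. We take this basis rational.

Suppose that we have an arithmetic multiplicative crossing $X$ on $\A^{(k-1/2)}$, with pole order at most $j/4$ on $\overline\W_j$ for $j<k$. Because $\A$ is graded, $N_k$ is spanned by products $\overline\W_{k_1}\cdots\overline\W_{k_s}$ with all $k_i<k$ and $\sum k_i\le k$. So $X$ has pole order at most $k/4$ on $N_k$.

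Since $k/4\ge\frac18$, Lemma~\ref{L:rat}(b) extends $X$ from the preimage of $N_k$ in $\W_k$ to all of $\W_k$, with the same bound. The extension factors through $\overline\W_k$. By freeness, it combines with the given $X$ into a ring homomorphism on $\A^{(k)}$. This homomorphism is arithmetic. It is a crossing because $T$ and the $S_t$ are multiplicative.

Starting from $\A^{(0)}=\C$, we obtain $X$ on $\A$, and hence on $\F$. Its kernel is closed, contains $\II$ and omits $1$, so it equals $\II$. \qed

\subsection{Proof of Theorem \ref{T:nogo}}\label{S:pf-nogo}

Choose a prime $p\equiv3\pmod4$ not dividing $n$, and put
\[
f=\sum_{l\ge1}\Bigl(\frac lp\Bigr)q^{l^2/4p}=\sum_{a=1}^{p-1}\Bigl(\frac ap\Bigr)\Psi_p^{(a)} .
\]
Since $n^2\mid l^2$ exactly when $n\mid l$, we have
\[
\frac1{n^2}\sum_{j=0}^{n^2-1}f\Bigl(\frac{\tau+4pj}{n^2}\Bigr)=\Bigl(\frac np\Bigr)f(\tau).
\]
A crossing that commutes with $\tau\mapsto n\tau$ also commutes with its inverse, and so it preserves this identity. Writing $X(f)=\sum_{l\in\Z}b_lu^{l/4p}$, we get $b_{n^2l}=\pm b_l$. Only finitely many $b_l$ with $l<0$ are nonzero, so all of them vanish.

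The numbers $a^2$, $1\le a\le p-1$, are distinct modulo $4p$. The series $X(\Psi_p^{(a)})$ therefore have no exponents in common, and none of them has a pole. This contradicts Lemma~\ref{L:stokes}. \qed

\subsection{Proofs of Theorem \ref{T:roots} and Corollary \ref{C:zhat}}\label{S:pf-roots}

\begin{proof}[Proof of Theorem \ref{T:roots}]
The map $\gamma$ is a composition of the maps $\tau\mapsto\tau+1$ and $\tau\mapsto1-1/(\tau+1)$. Composition with either of them preserves $\OO$. Iterating the $S$ and $T$ laws therefore gives an identity of the stated form, which the crossing preserves. Uniqueness follows from Proposition~\ref{P:trans}(a). In particular, $X(f)_x(\gamma\tau)=\Omega_0(\tau)$.

Let $(c,d)$ be the bottom row of $\gamma$, and put $\xi=c\tau+d$, so that $\gamma\tau=x-1/(c\xi)$. The $f_i$ are exponentially small along $\arg\xi=\frac\pi2$. So on this ray $\Omega_0$ has the expansion $\sum a_jt^{j/2}$, with $t=e^{\pi i/2}/(c\xi)$.

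For large $\xi$ with $|\arg\xi|\le\frac{3\pi}4$, all the remainders of this expansion are $O(|\xi|^{N_0})$, with a fixed $N_0$. Take a remainder that is $O(|\xi|^{-N})$ on $\arg\xi=\frac\pi2$. Apply the Phragm\'en--Lindel\"of principle on $-\frac{3\pi}4\le\arg\xi\le\frac\pi2$, with a multiplier $\xi^{a+ib\log\xi}$. It shows that the remainder is $O(|\xi|^{(4N_0-N)/5})$ on $\arg\xi=-\frac\pi2$. Since $N$ is arbitrary, the expansion holds on this ray too, and there $\arg t=\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:zhat}]
Let $\mathsf M$ be the plumbing matrix, of size $s$. By definition \cite{GPPV}, $\widehat Z_a(Y)$ is a rational power of $q$ times
\[
\sum_{\ell\in a+2\mathsf M\Z^s}\ \prod_vF_v(\ell_v)\;q^{-\ell^T\mathsf M^{-1}\ell/4}.
\]
Here $F_v(l)$ is the average of the coefficients of $z^{-l}$ in the expansions of $(z-z^{-1})^{2-\deg v}$ at $0$ and at $\infty$. On each class modulo $2$, it equals $\sgn(l)$ times a rational polynomial, with finitely many exceptions. By Lemma~\ref{L:poly}, $\widehat Z_a(Y)\in\F_\Q[q^\Q]$.

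The affine space that defines the normalized dual is finite-dimensional by Lemma~\ref{L:ext}. By Lemma~\ref{L:rat}(a) it is the affine span of arithmetic series. So its reduced element exists, is unique, and is arithmetic. The construction uses only the $q$-series, which gives (1). By Lemma~\ref{L:ext}, the corresponding crossing extends to some $M_\Theta$ with pole order at most $\frac18$. Statements (2), (3) and (4) now follow from \S\ref{S:pf-exist}, \S\ref{S:cross} and Theorem~\ref{T:roots}.
\end{proof}

\section{Modular structure of the Mordell systems}\label{S:theta}

In this section we prove Proposition~\ref{P:system}. We attach a second variable $w\in\HH^+$ to both sides of the boundary, and show that the two completions satisfy one differential equation in $w$. Put
\[
s=-i(w-\tau),\qquad \sigma=\sqrt{-iw}\,\sqrt{1-\tau/w}\qquad(\tau/w\notin[1,\infty)),
\]
so that $\sigma^2=s$. Let
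\[
\mathcal D=\{(\tau,w)\in\C'\times\HH^+:\ \arg\tau<\arg w\}.
\]
This domain contains $\HH^-\times\HH^+$, where $\sigma$ is the principal square root of $s$.

\subsection{Error functions and the $S$ transformation}

Let $W$ be a real quadratic space of signature $(r,n)$, with Laplacian $\Delta$ and Euler operator $\mathcal E$. Let $\mathbf c$ be a basis of a positive definite subspace $\langle\mathbf c\rangle$, and let $x_{\mathbf c}$ be the projection of $x$ to it. The generalized error function \cite{ABMP,Naz} is the entire function
\[
E_{\mathbf c}(x)=\int_{\langle\mathbf c\rangle}\ \prod_{c\in\mathbf c}\sgn(c,v)\;e^{-2\pi Q(v-x_{\mathbf c})}\,dv,\qquad E_\emptyset=1 .
\]
It is multiplicative for orthogonal unions. It is the heat evolution of a homogeneous function, so
\begin{equation}\label{eq:vig}
(\Delta+2\pi\mathcal E)E_{\mathbf c}=0 .
\end{equation}
Let $\hat c$ be the unit vector along $c$, and let $\mathbf c/c$ consist of the projections of the other vectors to $c^\perp$. Differentiating the signs gives
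\begin{equation}\label{eq:der}
\partial_vE_{\mathbf c}(x)=2\sum_{c\in\mathbf c}(v,\hat c)\,e^{-\pi(x,\hat c)^2}E_{\mathbf c/c}(x).
\end{equation}
For real $x$, dominated convergence gives, locally uniformly in $a\in W\otimes\C$,
\begin{equation}\label{eq:lim}
\lim_{t\to+\infty}E_{\mathbf c}(tx+a)=\sum_{\mathbf b\subset\mathbf c,\ \mathbf b\perp x}E_{\mathbf b}(a)\prod_{c\in\mathbf c\setminus\mathbf b}\sgn(c,x).
\end{equation}
Only the largest $\mathbf b$ can contribute.

We use two kinds of kernel $K$.
\begin{enumerate}
\item[$(+)$] Here $n=0$, $\tau\in\HH^+$ and $K=E_{\mathbf c}$.
\item[$(-)$] Here $\tau\in\HH^-$, and we are given a \emph{cube}. This consists of a basis $c_1,\dots,c_r$ of a positive definite subspace and of vectors $c_1',\dots,c_r'$ with
\[
(c_i',c_i')>0,\qquad (c_i,c_i')>0,\qquad (c_i',c_j)=(c_i',c_j')=0\quad(i\ne j).
\]
The kernel is $K=\sum_{J\subset\{1,\dots,r\}}(-1)^{|J|}E_{\{c_i:\,i\notin J\}\cup\{c_j':\,j\in J\}}$.
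\end{enumerate}
If $c$ is $c_i$ or $c_i'$, the projections of the other pairs form a cube in $c^\perp$. Call its kernel $K_c$. By \eqref{eq:der},
\begin{equation}\label{eq:derK}
\partial_vK=2\sum_i(v,\hat c_i)\,e^{-\pi(x,\hat c_i)^2}K_{c_i}-2\sum_i(v,\hat c_i')\,e^{-\pi(x,\hat c_i')^2}K_{c_i'} .
\end{equation}
In both cases we put, for $Z\in W\otimes\C$,
\[
\phi_{\tau,w,Z}(x)=K(\sigma x+iZ/\sigma)\;e\bigl(\tau Q(x)+(x,Z)\bigr).
\]
We fix a Euclidean norm $|\cdot|$ on $W$.

\begin{lemma}\label{L:decay}
In both cases $K(\sigma x+a)\,e(\tau Q(x))=O(e^{-\epsilon|x|^2})$ for real $x$, locally uniformly in $\tau$, $w$ and $a\in W\otimes\C$. In case $(+)$ this holds for either square root $\sigma$ of $s$. In case $(-)$ it is also uniform under $w\mapsto w+it$, $t\ge0$.
\end{lemma}

\begin{proof}
In case $(+)$, integrate $\partial_tK(t\sigma x+a)$ from $t=0$, using \eqref{eq:der}. For $0\le t\le1$ and $\xi=(x,\hat c)$, the Gaussian in the direction $c$ is $\exp\bigl(\pi i((1-t^2)\tau+t^2w)\xi^2\bigr)$, which decays uniformly. The bound follows by induction on $|\mathbf c|$.

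In case $(-)$ we first show that $Q$ is negative on the nonzero points of the closed cone
\[
\mathcal C=\{x:\ (c_i,x)(c_i',x)\le0\ \text{for all }i\}.
\]
A point $x\in\mathcal C$ is orthogonal to vectors $d_i=(1-t_i)c_i+t_ic_i'$ with $t_i\in[0,1]$. For real $(a_i)\ne0$,
\[
Q\Bigl(\sum a_id_i\Bigr)=Q\Bigl(\sum a_i(1-t_i)c_i\Bigr)+\sum a_i^2\bigl(t_i(1-t_i)(c_i,c_i')+t_i^2Q(c_i')\bigr)>0 .
\]
So the $d_i$ span a maximal positive subspace, and $Q(x)<0$ if $x\ne0$. By compactness, $Q\le-\epsilon|x|^2$ on $\mathcal C$.

By \eqref{eq:lim}, $K(\sqrt{s+t}\,x+a)$ has a bounded limit as $t\to\infty$. This limit vanishes outside $\mathcal C$. Indeed, if $\sgn(c_i,x)=\sgn(c_i',x)\ne0$, the terms $J$ and $J\cup\{i\}$ cancel. So the limit satisfies the required bound.

Now integrate the $t$-derivative from $t=\infty$, using \eqref{eq:derK} and induction on $r$. Write $x=\xi\hat c+x'$ with $x'\perp c$. After multiplication by $e(\tau Q(x))$, the term belonging to $c$ is bounded by a constant times
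\[
|\xi|\,(1+t)^{-1/2}e^{-\epsilon(1+t)\xi^2}\,e^{-\epsilon|x'|^2}.
\]
Since $\int_0^\infty|\xi|t^{-1/2}e^{-\epsilon t\xi^2}dt\le\sqrt{\pi/\epsilon}$, the lemma follows.
\end{proof}

Let $\mathscr F\phi(\xi)=\int_W\phi(x)e(-(x,\xi))\,dx$, with the self-dual measure. The next lemma is a two-variable form of the criterion of Vign\'eras \cite{Vig}. What matters for us is that one formula, with one branch of $\sqrt\tau$, holds on both sides.

\begin{lemma}\label{L:fourier}
In both cases, for $(\tau,w)\in\mathcal D$,
\[
\phi_{-1/\tau,\,-1/w,\,Z/\tau}=e\bigl(\tfrac{n-r}8\bigr)\,\tau^{(r+n)/2}\,e\bigl(Q(Z)/\tau\bigr)\,\mathscr F\phi_{\tau,w,Z}.
\]
\end{lemma}

\begin{proof}
With $a=Z/(\tau-w)$ we have
\[
\phi_{\tau,w,Z}(x)=\phi_{\tau,w,0}(x+a)\,e\bigl(-w(x,a)-\tau Q(a)\bigr).
\]
Lemma~\ref{L:decay} permits a shift of contour, which gives
\[
\mathscr F\phi_{\tau,w,Z}(\xi)=\mathscr F\phi_{\tau,w,0}(\xi+wa)\,e\bigl((a,\xi)+(2w-\tau)Q(a)\bigr).
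\]
The value of $a$ at $(-1/\tau,-1/w,Z/\tau)$ is $wa$. Comparing the two formulas reduces the lemma to $Z=0$, which we now assume.

In case $(+)$, take $\tau=i\alpha$ and $w=i\beta$ with $\beta>\alpha>0$, and $\sigma=\sqrt{\beta-\alpha}$. Then
\[
\phi(x)=\int_W\prod_c\sgn(c,v)\,e^{-\pi((v,v)-2\sigma(v,x)+\beta(x,x))}\,dv .
\]
Integrating first in $x$, and then rescaling $v$ by $\sqrt{\alpha/\beta}$, gives
\[
\mathscr F\phi(\xi)=(-i\tau)^{-r/2}\,K\Bigl(\frac{\sigma\xi}{\sqrt\tau\sqrt w}\Bigr)\,e(-Q(\xi)/\tau).
\]
This identity continues analytically to the connected set of $(\tau,\sigma)$ with $\tau$ and $\tau+i\sigma^2$ in $\HH^+$. For $0<\arg\tau<\arg w$ we have $\sigma(\tau,w)/(\sqrt\tau\sqrt w)=\sigma(-1/\tau,-1/w)$. Indeed, the squares agree, and at $(e(\frac18),e(\frac38))$ both sides equal $2^{1/4}e(-\frac18)$.

In case $(-)$, put $m=r+n$. Direct differentiation gives
\begin{equation}\label{eq:sl2}
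(\partial_\tau+\partial_w)\phi=2\pi iQ\phi,\qquad (\tau\partial_\tau+w\partial_w)\phi=\tfrac12\mathcal E\phi ,
\end{equation}
and \eqref{eq:vig} gives $4\pi i(\tau^2\partial_\tau+w^2\partial_w+\frac m2\tau)\phi=\Delta\phi$. We also have $\mathscr F\Delta=-8\pi^2Q\mathscr F$ and $\mathscr F\mathcal E=-(\mathcal E+m)\mathscr F$. It follows that $\tau^{m/2}\mathscr F\phi_{\tau,w,0}$ satisfies \eqref{eq:sl2} in the variables $-1/\tau$ and $-1/w$. Since $\tau\ne w$, the equations \eqref{eq:sl2} determine all derivatives in $\tau$ and $w$ from the value at one point. It therefore suffices to check the formula at the fixed point $(-i,i)$.

There $\phi=K(\sqrt2x)e^{2\pi Q(x)}$. This is a Schwartz function, by Lemma~\ref{L:decay} and Cauchy's estimates. By \eqref{eq:vig}, it satisfies $(\Delta-8\pi^2Q)\phi=2\pi m\phi$. Expand $\phi$ in Hermite functions in orthonormal coordinates. If a term has degrees $d_+$ and $d_-$ in the positive and negative variables, the equation forces $d_--d_+=r$. Hence $\mathscr F\phi=i^r\phi$, as required.
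\end{proof}

\subsection{The differential equation}\label{S:ode}

Fix a series \eqref{eq:false}, and let $d=\deg\varphi$. Splitting $\mu+L$ into cosets of a sublattice, we may assume that $L$ is even and $\mu\in L'$.

For $I\subset C$, let $V_I$ be the orthogonal complement of $\{c_i:i\in I\}$, let $r_I=\dim V_I$, and let $\pi_I$ be the projection to $V_I$. Put $L_I=L\cap V_I$ and $D_I=L_I'/L_I$. Our matrices are indexed by the disjoint union of the $D_I$. Their entries are power series in $z\in V\otimes\C$, taken modulo terms of degree greater than $d$.

For $I\subset H$, $\mu\in D_I$ and $\nu\in D_H$, put
\[
V_{IH}=V_I\cap V_H^\perp,\qquad \Lambda_{\mu\nu}=\{v\in V_{IH}:\ v+\nu\in\mu+L_I\}.
\]
The set $\Lambda_{\mu\nu}$ is empty or a coset of $L_{IH}=L\cap V_{IH}$ in its dual lattice. For $I\subset J\subset H$ we have $\pi_JL_I'\subset L_J'$. This gives the orthogonal decompositions
\begin{equation}\label{eq:glue}
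\mu+L_I=\bigsqcup_{\rho\in D_J}\Lambda_{\mu\rho}\times(\rho+L_J),\qquad
\Lambda_{\mu\nu}=\bigsqcup_{\rho\in D_J}\Lambda_{\mu\rho}\times\Lambda_{\rho\nu}.
\end{equation}

Let $i\notin I$, $\mu\in D_I$ and $\rho\in D_{I\cup\{i\}}$, and let $\hat c$ be the unit vector along $\pi_Ic_i$. Put
\begin{equation}\label{eq:A}
A_{\mu\rho}(\tau,w,z)=-\frac i\sigma\,e^{\pi(z,\hat c)^2/s}\sum_{v\in\Lambda_{\mu\rho}}\Bigl(v-\frac{iz}s,\ \hat c\Bigr)\,e(wQ(v)).
\end{equation}
All other entries of $A$ are zero. The differential equation is
\begin{equation}\label{eq:ode}
\partial_wU=AU .
\end{equation}

Let $w$ range over a closed subsector of $\HH^+$. The series $\sum(v,\hat c)e(wQ(v))$ is exponentially small at $0$ and at $\infty$. The series $\sum e(wQ(v))$ is $O(1+|w|^{-1/2})$, and it occurs in $A$ only with factors $\sigma^{-3},\sigma^{-5},\dots$. Hence, for fixed $\tau$, the matrix $A$ is $O(|w|^{-3/2})$ at $\infty$ and $O(|w|^{-1/2})$ at $0$. Every solution of \eqref{eq:ode} therefore has limits at $0$ and at $\infty$, independent of the direction of approach within such sectors.

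On $\mathcal D$, let $U(\tau,w,z)$ be the matrix solution that tends to the identity as $w\to\infty$. It is a finite sum of iterated integrals, because $A$ is strictly triangular in $I$. For $|\arg\tau|\le\pi-2\epsilon$ we may integrate along $\arg w=\pi-\epsilon$, where $|s|\gg|w|+|\tau|$. The estimates above then show that $U(\tau,0,z)$ has coefficients in $\OO$. For $\tau\in\HH^-$, integration along $w=\bar\tau+it$ shows that $U(\tau,\bar\tau,z)=O(1+y^{-N})$ for some $N$.

We also need a constant matrix $B$ of solid angles. For $I\subset J$, $\mu\in D_I$ and $\rho\in D_J$ with $0\in\Lambda_{\mu\rho}$, put
\[
B_{\mu\rho}=E_{\{\pi_Ic_i:\ i\in J\setminus I\}}(0).
\]
All other entries are zero. The diagonal blocks of $B$ are identities, and $B$ commutes with $\sT=\diag(\sT_{L_I})$. Finally, put
\[
j(\tau,z)=\diag\bigl(\tau^{r_I/2}\,e(Q(\pi_Iz)/\tau)\,\sS_{L_I}\bigr),\qquad
\omega(\tau,z)=B^{-1}j(\tau,z)\,U(\tau,0,z)\,B .
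\]

\subsection{The false side}

For $\tau\in\HH^+$ and $\mu\in D_I$, put
\[
\Theta_\mu(\tau,z)=\sum_{x\in\mu+L_I}\ \prod_{i\notin I}\sgn(c_i,x)\;e\bigl(\tau Q(x)+(x,z)\bigr),\qquad
\widehat\Theta_\mu(\tau,w,z)=\sum_{x\in\mu+L_I}\phi_{\tau,w,\pi_Iz}(x).
\]
The kernel in the second sum is $E_{\{\pi_Ic_i:\ i\notin I\}}$ on $V_I\otimes\R$. We have $\partial_w(\sigma x+iz/\sigma)=-\frac i{2\sigma}(x-iz/s)$, and for scalars $\xi,\zeta$,
\begin{equation}\label{eq:gauss}
e^{-\pi(\sigma\xi+i\zeta/\sigma)^2}\,e(\tau\xi^2/2+\xi\zeta)=e^{\pi\zeta^2/s}\,e(w\xi^2/2).
\end{equation}
Together with \eqref{eq:der} and \eqref{eq:glue}, this shows that $\widehat\Theta$ satisfies \eqref{eq:ode}. As $s\to+\infty$ the kernel stays bounded, and \eqref{eq:lim} gives $\widehat\Theta\to B\Theta$. Hence $\widehat\Theta=UB\Theta$ for $(\tau,w)\in\mathcal D$.

By Lemma~\ref{L:fourier} and Poisson summation, $\widehat\Theta(-1/\tau,-1/w,z/\tau)=j(\tau,z)\widehat\Theta(\tau,w,z)$. Letting $w\to0$ gives
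\begin{equation}\label{eq:plus}
\Theta(-1/\tau,z/\tau)=\omega(\tau,z)\,\Theta(\tau,z),\qquad\tau\in\HH^+ .
\end{equation}
Clearly $\Theta(\tau+1,z)=\sT\,\Theta(\tau,z)$.

\subsection{The mock side}

\subsubsection{Orthogonal mirrors}
Fix $H\subset C$. Let $(c_i^*)_{i\in H}$ be the basis of $V_H^\perp$ dual to $(c_i)_{i\in H}$, and let $G$ be its Gram matrix. Choose an integer $l\ge1$ such that $G-l^{-2}\mathbf 1$ is positive definite. By diagonalization and the four-square theorem, $G-l^{-2}\mathbf 1=R^TR$ for some rational rectangular matrix $R$. Choose a positive multiple $N$ of $2l$ such that $NR$ is integral and every $b_i=Nc_i^*$ lies in $L$. Then
\[
N^2G-2\cdot\mathbf 1=(NR)^T(NR)+(N^2/l^2-2)\mathbf 1
\]
is the Gram matrix of linearly independent vectors $\lambda_i\in\Z^n$, for some $n$.

Give $\R^n$ the negative of its usual form $m\cdot m$, and put $c_i'=b_i\oplus\lambda_i$. Then
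\[
(c_i',c_j')=2\delta_{ij},\qquad (c_i,c_j')=N\delta_{ij}\qquad(i,j\in H).
\]
For $I\subset H$ and $i\in H\setminus I$ we have $b_i\in L_{IH}$. Thus the pairs $(\pi_Ic_i,c_i')$, $i\in H\setminus I$, form a cube in $(V_{IH}\otimes\R)\oplus\R^n$.

Choose a rational linear map $\zeta:V\to\Q^n$ with $\zeta(z)\cdot\lambda_i=(z,b_i)$ for all $i\in H$, and put
\[
Z_I=(\pi_Iz-\pi_Hz)\oplus\zeta(z).
\]
Then $Z_I$ is orthogonal to $c_i'$ for every $i\in H\setminus I$. Note that $n$, $c_i'$ and $\zeta$ depend on $H$ but not on $I$.

\subsubsection{The indefinite theta quotients}
Let $\chi$ run over the following three functions on $\R^n$, each extended by zero:
\[
1\ \text{on }\Z^n,\qquad (-1)^{m_1+\dots+m_n}\ \text{on }\Z^n,\qquad 1\ \text{on }(\Z+\tfrac12)^n .
\]
For $\tau\in\HH^-$ put $\vartheta_\chi(\tau,z)=\sum_m\chi(m)\,e(-\frac12\tau\,m\cdot m-m\cdot\zeta(z))$. By Jacobi's product formulas, $\vartheta_\chi(\tau,0)$ has no zeros and its reciprocal is arithmetic.

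For $I\subset H$, $\mu\in D_I$ and $\nu\in D_H$, define
\begin{align}
\widehat\Phi_{\mu\nu}(\tau,w,z)&=\frac13\sum_\chi\frac1{\vartheta_\chi}\sum_x\chi(m)\,\phi_{\tau,w,Z_I}(x),\notag\\
\Phi^0_{\mu\nu}(\tau,z)&=\frac13\sum_\chi\frac1{\vartheta_\chi}\sum_x\chi(m)\prod_{i\in H\setminus I}\bigl(\sgn(c_i,x)-\sgn(c_i',x)\bigr)\,e\bigl(\tau Q(x)+(x,Z_I)\bigr).\label{eq:Phi}
\end{align}
Here $x=v\oplus m$ with $v\in\Lambda_{\mu\nu}$, and $\phi$ is formed from the cube above. The entries with $I\not\subset H$ are zero. The diagonal blocks are identities.

The sum in \eqref{eq:Phi} is supported in the cone $\mathcal C$, on which $Q\le-\epsilon|x|^2$. So the Taylor coefficients of $\Phi^0$ in $2\pi iz$, in rational coordinates, are arithmetic elements of $\mathcal Q^-$.

\begin{lemma}\label{L:mock}
On $\HH^-\times\HH^+$ we have $\widehat\Phi=UB\Phi^0$. Moreover,
\[
\widehat\Phi(-1/\tau,-1/w,z/\tau)\,j(\tau,z)=j(\tau,z)\,\widehat\Phi(\tau,w,z),\qquad
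\Phi^0(\tau+1,z)\,\sT=\sT\,\Phi^0(\tau,z).
\]
\end{lemma}

\begin{proof}
Differentiate $\widehat\Phi$ in $w$, using \eqref{eq:derK}. We claim that the terms belonging to $c_i'$ cancel. The number $\lambda_i\cdot\lambda_i=(b_i,b_i)-2$ is even, so the coordinates of $\lambda_i$ have even sum. Hence $(x,c_i')\in\Z$ for every $x$ in the sum, and the reflection
\[
x\mapsto x-(x,c_i')\,c_i'
\]
preserves the range of summation and the value $\chi(m)$. It fixes $Z_I$ and leaves $K_{c_i'}$ unchanged. It reverses the sign of the factor $(x-iZ_I/s,\hat c_i')=(x,\hat c_i')$. This proves the claim.

The cube induced on the wall of $\pi_Ic_i$ is the cube attached to $I\cup\{i\}$. By \eqref{eq:gauss} and \eqref{eq:glue}, the remaining terms therefore give $\partial_w\widehat\Phi=A\widehat\Phi$.

Let $s\to+\infty$. By \eqref{eq:lim} and the orthogonality of the mirrors, the kernel tends to
\[
\sum_JE_{\{\pi_Ic_i:\ i\in J\setminus I\}}(0)\prod_{i\in H\setminus J}\bigl(\sgn(c_i,x)-\sgn(c_i',x)\bigr),
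\]
where the sum is over those $J$ with $I\subset J\subset H$ and $v\in V_J$. By Lemma~\ref{L:decay} and \eqref{eq:glue}, $\widehat\Phi\to B\Phi^0$. Hence $\widehat\Phi=UB\Phi^0$.

For the $S$ law, apply Lemma~\ref{L:fourier} and Poisson summation to the numerators and denominators. The Fourier transform fixes the first measure $\sum\chi(m)\delta_m$ and exchanges the other two. The factor coming from $\R^n$ cancels in each quotient. Thus the averages over $\chi$, formed for all cosets of $L_{IH}$ in its dual, transform by
\[
\tau^{(r_I-r_H)/2}\,e\bigl((Q(\pi_Iz)-Q(\pi_Hz))/\tau\bigr)\,\sS_{L_{IH}} .
\]
The lattice $L_{IH}\oplus L_H$ has finite index in $L_I$. Summation over those of its cosets that lie in a given coset of $L_I$ intertwines $\sS_{L_{IH}}\otimes\sS_{L_H}$ with $\sS_{L_I}$. This gives the $S$ law.

Under $\tau\mapsto\tau+1$, the first two functions $\chi$ are exchanged, and the third is multiplied by a constant that cancels in the quotient. Since $Q(v)\equiv Q(\mu)-Q(\nu)$ modulo $\Z$ on $\Lambda_{\mu\nu}$, the $T$ law follows.
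\end{proof}

Letting $w\to0$ in the lemma gives the counterpart of \eqref{eq:plus}, with the same matrix $\omega$:
\begin{equation}\label{eq:minus}
\Phi^0(-1/\tau,z/\tau)\,j(\tau,z)=\omega(\tau,z)\,\Phi^0(\tau,z),\qquad\tau\in\HH^- .
\end{equation}

\subsection{Proof of Proposition \ref{P:system}}

It remains to remove the exponential factor from $j$. Let $\mathsf E_2=1-24q-\cdots$ be the Eisenstein series of weight two. On $\HH^-$ put
\[
h=\diag\exp\Bigl(\frac{\pi^2}3\,\mathsf E_2(-\tau)\,Q(\pi_Iz)\Bigr),\qquad
h^*=\diag\,e\Bigl(\frac{Q(\pi_Iz)}{\tau-\bar\tau}\Bigr).
\]
These satisfy
\begin{equation}\label{eq:h}
h(-1/\tau,z/\tau)\,j(\tau,0)=j(\tau,z)\,h(\tau,z),\qquad
h^*(-1/\tau,z/\tau)\,j(\tau,z)=j(\tau,0)\,h^*(\tau,z).
\end{equation}

Regard all our matrices as operators on columns of truncated power series. Use the basis of monomials in the rational coordinates of $2\pi iz$, and give a monomial of degree $\delta$ in a component $\mu\in D_I$ the weight $\frac12r_I+\delta$. Let $\Theta$ be the column of Taylor coefficients of the $\Theta_\mu(\tau,z)$. Let $R_\tau$ be the substitution $z\mapsto\tau z$, and set
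\[
\sJ=R_\tau\,j(\tau,0),\qquad \Omega=R_\tau\,\omega(\tau,z),\qquad \Phi=\Phi^0h,\qquad P=h^*\,U(\tau,\bar\tau,z)\,B .
\]

Property (a) of Definition~\ref{D:system} holds by construction. The operators $B$, $U$, $\Phi^0$, $h$, $h^*$ and $j(\tau,0)^{-1}j(\tau,z)$ are unipotent. So (b) follows from \eqref{eq:plus} and \S\ref{S:ode}, and (c) follows from \eqref{eq:minus} and \eqref{eq:h}.

For (d), note that $P\Phi=h^*\,\widehat\Phi(\tau,\bar\tau,z)\,h$. By Lemma~\ref{L:mock} and \eqref{eq:h},
\[
(P\Phi)(-1/\tau)\,\sJ(\tau)=\sJ(\tau)\,(P\Phi)(\tau).
\]
With (c), this gives the $S$ law for $P$. The $T$ law follows from $A(\tau+1,w+1,z)\,\sT=\sT A(\tau,w,z)$. The bound on $P$ was obtained in \S\ref{S:ode}, and the form of $(\partial_{\bar\tau}P)P^{-1}$ is read off from \eqref{eq:A}.

Finally, the series \eqref{eq:false} is a rational combination of the Taylor coefficients of $\Theta_\mu(\tau,z)$, $\mu\in D_\emptyset$, of degree at most $d$. \qed

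\begin{remark}\label{R:mathieu}
For $\psi$, take $L=\Z$ with $(x,x)=4x^2$ and $\mu=\frac14$. One can use the mirror given by $b=1$ and $\lambda=(1,1)$. Formula \eqref{eq:Phi} becomes
\[
\frac13\sum_\chi\frac{\sum_{l\equiv1\,(4)}\sum_m\chi(m)\bigl(\sgn l-\sgn(l-m_1-m_2)\bigr)u^{m\cdot m/2-l^2/8}}{\sum_m\chi(m)\,u^{m\cdot m/2}} .
\]
The first two quotients are $u^{-1/8}(\pm2u^{1/2}-6u\pm14u^{3/2}-28u^2+\cdots)$, and the third is $\frac14u^{-1/8}(1+3u-7u^2+\cdots)$. Their average is $\frac1{12}u^{-1/8}(1-45u-231u^2-\cdots)$. This column of $\Phi^0$ is odd in $\mu$, so it defines a crossing on $\C+\C\psi$. We recover \eqref{eq:mathieu}.
\end{remark}

\end{document}
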